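\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\T}{\mathsf{T}}

\begin{document}
\title{Decoding Reed-Muller codes from random errors by computing ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saptharishi, Shpilka and Volk proved that every erasure pattern that is
correctable in the Reed-Muller code $RM(m,m-r-1)$ can be efficiently corrected
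as an error pattern in $RM(m,m-2r-2)$. One consequence is that codes of degree
$o(\sqrt m)$ can be decoded in polynomial time from a $1/2-o(1)$ fraction of
random errors.

We give a simpler proof, with the same bounds on time and parallel depth. For
each hyperplane of $\F_2^m$, the syndrome provides a matrix whose rank is the
number of errors on that hyperplane. These numbers give the Fourier transform of
the error pattern, and inverting the transform gives a closed formula for the
errors. The argument uses no error-locating polynomials and no systems of
equations. It also extends to patterns that are only nearly correctable from
erasures.
\end{abstract}

\section{Introduction}

We start with a puzzle.
\begin{quote}
A set $U\subseteq\F_2^m$ is hidden. For each monomial of degree at most $2r+1$,
you are told whether it equals $1$ at an even or an odd number of points of $U$.
Find $U$.
\end{quote}
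This is the syndrome decoding problem for Reed-Muller codes. Saptharishi, Shpilka
and Volk~\cite{SSV} solved it efficiently whenever the points of $U$ impose
independent conditions on polynomials of degree at most $r$. The puzzle would be
easy if we were given counts in place of parities: the numbers of points of $U$
on all hyperplanes determine $U$ by Fourier inversion. The point of this paper is
that those counts are available, as ranks of matrices of parities.

\subsection{Reed-Muller Codes}

The code $RM(m,d)$ consists of the truth tables of the polynomials in
$\F_2[x_1,\dots,x_m]$ of degree at most $d$. It has length $n=2^m$, dimension
$\binom{m}{\le d}=\sum_{i\le d}\binom mi$ and distance $2^{m-d}$.

\subsubsection*{Background}

Reed's algorithm~\cite{Reed} corrects, in polynomial time, any set of errors of
size less than half the distance. Against an adversary, unique decoding can go no
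further. Random errors can be tolerated in far greater numbers, and the
difficulty is to correct them efficiently. For erasures there is no such
difficulty, since filling them in is a linear problem. See~\cite{ASY} for a survey.

\subsubsection*{Decoding erasures to decoding errors}

Abbe, Shpilka and Wigderson~\cite{ASW} showed that a pattern which is correctable
from erasures in $RM(m,m-r-1)$ is also correctable from errors in
$RM(m,m-2r-2)$. The main theorem of~\cite{SSV} makes this reduction efficient, so
that results on random erasures~\cite{ASW,KKMPSU} become algorithms for random
errors. The theorem remains in use, for instance in decoding tensor Reed-Muller
codes~\cite{ASS} and in finding easy instances of noisy $k$-XOR~\cite{BLRS}.

\subsection{Our contributions}

We give a new proof of that theorem.

\begin{theorem}[\cite{SSV}, informal]\label{thm:informal}
There is a deterministic algorithm that corrects in $RM(m,m-2r-2)$ every error
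pattern that is correctable from erasures in $RM(m,m-r-1)$. It needs only the
syndrome, runs in time $2^m\cdot\poly\bigl(\binom{m}{\le r}\bigr)$, and can be
implemented in $\mathsf{NC}$.
\end{theorem}

The formal statement is Theorem~\ref{thm:main}. Its correctness rests on two
elementary facts: a matrix $Y$ with independent columns satisfies
$\rank(YY^\T)=\rank Y$, and the characters of $\F_2^m$ are orthogonal. The low
rate, high rate and conditional results of~\cite{SSV} on random errors follow
from the same erasure bounds that are used there
(Corollaries~\ref{cor:low}--\ref{cor:general}).

Section~\ref{sec:general}, which is not needed for the proof, treats other fields
and codes, and relaxes the assumption on the error pattern.

\subsection{Related literature}

We know of three earlier proofs of Theorem~\ref{thm:informal}. The first,
in~\cite[Section~2]{SSV}, attaches to each point a linear system with three
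families of constraints, and shows that it is solvable exactly at the errors.

The second, which we regard as the simplest of the three, is the
Berlekamp-Welch style proof in~\cite[Section~3]{SSV}. It builds on error-locating
pairs~\cite{Pellikaan,DK}; see also~\cite{ASY,KP}. Given a received word $y$ with
error set $U$, one finds all $f$ of degree at most $r+1$ for which $fy$ has degree
at most $m-r-1$. One shows that every such $f$ vanishes on $U$, and conversely.
It remains to show that these polynomials have no other common zero. For this one
constructs polynomials dual to the points of $U$ and combines them, by a case
analysis, into a polynomial that separates a given point from $U$.

The third, due to Kopparty and Potukuchi~\cite{KP}, adapts Jennrich's tensor
decomposition algorithm. It passes to a large extension field, contracts the
syndrome in two generic directions, and computes the eigenvectors of a quotient
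of two invertible submatrices. It achieves the better running time
$\poly\bigl(\binom m{\le r}\bigr)$.

That paper is the closest to ours. Our matrices are contractions of the same
syndrome tensor, and their factorization appears there. A further algorithm
in~\cite{KP} searches for errors by counting them in affine subspaces. It obtains
the counts from the space of polynomials $f$ above, relying on the analysis
of~\cite{SSV}. Two older ideas should also be credited. Reading the number of
errors from the rank of a syndrome matrix goes back to Peterson~\cite{Peterson}.
Recovering a point set from its hyperplane counts underlies proofs of the
MacWilliams equivalence theorem~\cite{BGG,WW}. Our contribution is to notice that
these two ideas together already prove Theorem~\ref{thm:informal}. We have not
found this argument, or the resulting decoder, in the literature.

\subsection{Notation and terminology}

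We mostly keep the notation of~\cite{ASW,SSV}.
\begin{itemize}
\item We fix $1\le r\le m$ and write $k=\binom m{\le r}$, so that
$m<k\le n$.\footnote{The case $r=0$ is trivial: there is at most one error, and
the syndrome tells whether it is present and lists its coordinates.}
Monomials are functions on $\F_2^m$, so products are reduced by $x_i^2=x_i$.
\item For $u\in\F_2^m$, the column vector $u^r\in\F_2^k$ lists the values at $u$
of all monomials of degree at most $r$. A set $U\subseteq\F_2^m$ is
\emph{$r$-independent} if the vectors $u^r$, $u\in U$, are linearly independent.
\item The indicator function of $U$ is $\one_U$, and
$\ip au=\sum_\ell a_\ell u_\ell\in\F_2$.
\end{itemize}

\begin{definition}[Syndrome]
The \emph{$s$-syndrome} of $U$ is the list of the bits
$\alpha_M=\sum_{u\in U}M(u)\in\F_2$, where $M$ ranges over the monomials of degree
at most $s$.
\end{definition}

The dual of $RM(m,s)$ is $RM(m,m-s-1)$~\cite{MS}. Thus the vectors $u^r$ are the
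columns of a parity-check matrix of $RM(m,m-r-1)$, and $U$ is correctable from
erasures in that code exactly when it is $r$-independent. Likewise, if
$y=c+\one_U$ with $c\in RM(m,m-2r-2)$, then $\alpha_M=\sum_{x}y(x)M(x)$ whenever
$\deg M\le 2r+1$. So the received word gives the $(2r+1)$-syndrome of $U$.

\subsection{Proof techniques}

A sum of matrices $u^r(u^r)^\T$ with independent $u^r$ has rank equal to its
number of terms. The entries of $u^r(u^r)^\T$ have degree at most $2r$ in $u$, so
the syndrome has one degree to spare. We spend it on the indicator of a
hyperplane, which keeps just the terms on that hyperplane. Taking the rank then
counts those terms \emph{as an integer}.

This rank computation takes the place of the first half of the Berlekamp-Welch
style proof. The second half, with its dual and separating polynomials, is no
longer needed: we never have to argue that a correct position is not mistaken for
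an error, because Fourier inversion returns $\one_U$ exactly.

\section{Decoding Algorithm For Reed-Muller Codes}\label{sec:decode}

For $a\in\F_2^m$ and $b\in\F_2$, define the $k\times k$ matrix over $\F_2$
\[
H_{a,b}\;=\sum_{u\in U:\ \ip au=b}u^r(u^r)^\T .
\]

\begin{observation}\label{obs:syndrome}
Let $S_0,S_1,\dots,S_m$ be the matrices, indexed by monomials $M,N$ of degree at
most $r$, that are read from the $(2r+1)$-syndrome of $U$ by
$S_0[M,N]=\alpha_{MN}$ and $S_\ell[M,N]=\alpha_{x_\ell MN}$. Then
\begin{equation}\label{eq:H}
H_{a,b}=(1+b)S_0+a_1S_1+\dots+a_mS_m .
\end{equation}
\end{observation}
\begin{proof}
The indicator of the condition $\ip au=b$ is $1+b+\ip au$. So the $(M,N)$ entry of
each side is $\sum_{u\in U}(1+b+\ip au)M(u)N(u)$.
\end{proof}

\begin{lemma}[Main Lemma]\label{lem:main}
If $U$ is $r$-independent, then for every $v\in\F_2^m$, as an identity of rational
numbers,
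\[
\one_U(v)\;=\;\frac1{2^m}\sum_{a\in\F_2^m}(-1)^{\ip av}
\bigl(\rank H_{a,0}-\rank H_{a,1}\bigr).
\]
\end{lemma}
\begin{proof}
Write $H_{a,b}=YY^\T$, where the columns of $Y$ are the vectors $u^r$ with
$u\in U$ and $\ip au=b$. They are independent, so $Y$ is injective and $Y^\T$ is
surjective. Hence $\rank H_{a,b}$ is the number of these columns, and
\[
\rank H_{a,0}-\rank H_{a,1}=\sum_{u\in U}(-1)^{\ip au}.
\]
Multiply by $(-1)^{\ip av}$ and average over $a$. The average of
$(-1)^{\ip a{u+v}}$ is $1$ if $u=v$ and $0$ otherwise.
\end{proof}

The decoder simply evaluates this formula.

\begin{algorithm}[H]
\caption{Decoding by ranks}\label{alg:decode}
\begin{algorithmic}[1]
\Require the $(2r+1)$-syndrome of $U$
\State For all $a\in\F_2^m$, compute $F(a)=\rank H_{a,0}-\rank H_{a,1}$
using~\eqref{eq:H}.
\State For all $v\in\F_2^m$, compute $g(v)=2^{-m}\sum_a(-1)^{\ip av}F(a)$ by the
fast Walsh-Hadamard transform.
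\State \Return $\{v: g(v)>1/2\}$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Given the $(2r+1)$-syndrome of an $r$-independent set $U\subseteq\F_2^m$,
Algorithm~\ref{alg:decode} outputs $U$. It runs in time $O(2^mk^3)\le O(n^4)$,
where $k=\binom m{\le r}$, and has circuits of size $2^m\cdot\poly(k)$ and depth
$\poly(m)$. The same bounds hold for recovering $c\in RM(m,m-2r-2)$ from
$c+\one_U$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:main} we have $g=\one_U$, so only the cost needs checking.

Each of the $2^{m+1}$ matrices $H_{a,b}$ is formed in time $O(mk^2)\le O(k^3)$,
and Gaussian elimination finds its rank in time $O(k^3)$. The Walsh-Hadamard
transform has $m$ rounds. In round $\ell$, for every two points that differ only
in coordinate $\ell$, their values $(p,q)$ are replaced by $(p+q,p-q)$. The
integers have $O(m)$ bits, so this takes time $O(2^mm^2)$ and depth $\poly(m)$.
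All the ranks can be found in parallel, since the rank of a $k\times k$ matrix over
$\F_2$ has uniform circuits of size $\poly(k)$ and depth
$\poly(\log k)$~\cite{Mulmuley}.

Finally, given $y=c+\one_U$, each of the $(m+1)k^2$ entries of $S_0,\dots,S_m$ is
a sum $\sum_x y(x)M(x)$ of $2^m$ bits, which can be computed within the same
bounds. We then output $y+\one_U$.
\end{proof}

This proves Theorem~\ref{thm:informal}. To pass to random errors, we need to know
when a random set is $r$-independent. We quote the two results on erasures that
are used for this purpose in~\cite{SSV}. The first says that Reed-Muller codes of
constant rate achieve the capacity of the erasure channel.

\begin{theorem}[\cite{KKMPSU}]\label{thm:bec}
If $r=m/2\pm O(\sqrt m)$, then for some $t=(1-o(1))\binom m{\le r}$, a uniformly
random set of $t$ points of $\F_2^m$ is $r$-independent with probability $1-o(1)$.
\end{theorem}

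\begin{corollary}[Low rate]\label{cor:low}
For $d=O(\sqrt m)$, the code $RM(m,d)$ can be decoded from
$(1-o(1))\binom m{\le m/2-d}$ random errors with probability $1-o(1)$, in time
$O(n^4)$ and in $\mathsf{NC}$. For $d=o(\sqrt m)$, this is $(1/2-o(1))n$ errors.
\end{corollary}
\begin{proof}
Take $r=\lfloor (m-d)/2\rfloor-1$, so that $RM(m,d)\subseteq RM(m,m-2r-2)$, and
apply Theorems~\ref{thm:main} and~\ref{thm:bec}. We have $r\ge m/2-d-2$ and
$\binom m{\le r}=\Omega(n)$, while each binomial coefficient is $O(n/\sqrt m)$.
Hence $\binom m{\le r}\ge(1-o(1))\binom m{\le m/2-d}$. The last claim follows from
the central limit theorem.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.5]{ASW}}]\label{thm:asw}
If $\varepsilon>0$ and $t<\binom{m-\log k-\log(1/\varepsilon)}{\le r}$, then a
uniformly random set of $t$ points of $\F_2^m$ is $r$-independent with probability
at least $1-\varepsilon$.
\end{theorem}

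\begin{corollary}[High rate]\label{cor:high}
For $t$ and $\varepsilon$ as in Theorem~\ref{thm:asw}, the code $RM(m,m-2r-2)$ can
be decoded from $t$ random errors with probability at least $1-\varepsilon$, in
time $O(2^mk^3)$ and in $\mathsf{NC}$. For $r=o(\sqrt{m/\log m})$, one can take
$t=(1-o(1))\binom m{\le r}$ and $\varepsilon=o(1)$.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:main} and~\ref{thm:asw}. For the last claim take
$\varepsilon=1/m$. Then $\log k+\log(1/\varepsilon)=O(r\log m)$, so the bound on
$t$ is $\bigl(1-O(r^2\log m/m)\bigr)\binom m{\le r}$.
\end{proof}

For any $r$, saying that $RM(m,m-r-1)$ achieves capacity for erasures means that
the conclusion of Theorem~\ref{thm:bec} holds for that $r$
(see~\cite[Corollary~2.9]{ASW}). So Theorem~\ref{thm:main} also gives the following.

\begin{corollary}\label{cor:general}
If $RM(m,m-r-1)$ achieves capacity for the binary erasure channel, then
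$RM(m,m-2r-2)$ can be decoded from $(1-o(1))\binom m{\le r}$ random errors with
probability $1-o(1)$, in time $O(2^mk^3)$.
\end{corollary}

\section{Abstractions and Generalizations}\label{sec:general}

\subsection{Other fields and other codes}

Over an extension field, a single linear function can vanish at one point only.
One rank then tests one position, and the Fourier transform is not needed. This
is the matrix pencil method of signal processing~\cite{HS}. It can also be seen
as a shortening of the Jennrich-type algorithm of~\cite{KP}, in which the error
locations are the eigenvalues and no eigenvectors are computed.

\begin{theorem}\label{thm:pencil}
Let $z_1,\dots,z_n\in\F^k$, and let $\lambda_1,\dots,\lambda_n$ be distinct
elements of an extension of the field $\F$. Let $e\in\F^n$ have support $U$, and
suppose that the vectors $z_j$, $j\in U$, are linearly independent. Put
\[
A=\sum_j e_j\,z_jz_j^\T,\qquad B=\sum_j e_j\lambda_j\,z_jz_j^\T .
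\]
Then $i\in U$ if and only if $\rank(\lambda_iA-B)<\rank A$. Moreover, if $I$
indexes a maximal independent set of rows of $A$, then $\det(xA_{I,I}-B_{I,I})$ is
a nonzero scalar multiple of $\prod_{j\in U}(x-\lambda_j)$.
\end{theorem}
\begin{proof}
Let $Y$ have columns $z_j$, $j\in U$. They remain independent over the extension,
and
\[
A=Y\diag(e_j)\,Y^\T,\qquad xA-B=Y\diag\bigl(e_j(x-\lambda_j)\bigr)Y^\T .
\]
As $Y$ is injective and $Y^\T$ is surjective, $\rank A=|U|$ and
$\rank(\lambda_iA-B)=|U\setminus\{i\}|$. Since $\diag(e_j)Y^\T$ has independent
rows, the rows of $A$ satisfy the same linear relations as those of $Y$. So the
rows of $Y$ indexed by $I$ form an invertible matrix $Y_I$, and the determinant is
$\det(Y_I)^2\prod_{j\in U}e_j(x-\lambda_j)$.
\end{proof}

For Reed-Muller codes over $\F_q$, take $z_u=u^r$ and
$\lambda_u=\sum_\ell u_\ell\beta_\ell$, where $\beta_1,\dots,\beta_m$ is a basis of
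$\F_{q^m}$ over $\F_q$. The entries of $A$ and $B$ are then linear combinations of
the syndrome entries of degree at most $2r+1$, so Theorem~\ref{thm:pencil} locates
the errors. For $q=2$, one can construct $\F_{2^m}$ in deterministic time
$\poly(m)$~\cite{Shoup}, and find the roots of a polynomial of degree $t$ over it in
deterministic time $\poly(t,m)$~\cite{Berlekamp}. The determinant therefore
yields $U$ in time $\poly(k)$, which recovers the main result of~\cite{KP}.

For a binary linear code whose parity-check matrix has distinct columns
$h_j\in\F_2^m$, take $z_j=(1,h_j)$ and let $\lambda_j$ be $h_j$ viewed in
$\F_{2^m}$. Then $A$ and $B$ are determined by the syndrome in the degree-three
tensoring of the code~\cite{ASW}, whose parity checks are the products of three
rows of the matrix with columns $z_j$. As in~\cite[Section~3.2]{SSV}, every
correctable erasure pattern of the code is thus an efficiently correctable error
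pattern of its tensoring.

\subsection{Nearly independent error patterns}

A few linear dependencies change the ranks only slightly, and the Fourier
transform preserves $\ell_2$ distances. This gives a robust form of
Theorem~\ref{thm:main}. Let $\nu$ be the dimension of the space of linear relations
among the vectors $u^r$, $u\in U$. Equivalently, erasing $U$ in $RM(m,m-r-1)$ leaves
$2^\nu$ candidate codewords.

\begin{theorem}\label{thm:robust}
For any $U$, the output of Algorithm~\ref{alg:decode} differs from $U$ in at most
$16\nu^2$ points. Consequently, every error pattern with $\nu\le2^{r-2}$ can be
corrected in $RM(m,m-2r-2)$ in time $\poly(n)$.
\end{theorem}
\begin{proof}
Write $H_{a,b}=YY^\T$ as in Lemma~\ref{lem:main}, and let $w$ be the number of
columns of $Y$. Then $\rank Y\ge w-\nu$, so Sylvester's rank inequality gives
$w-2\nu\le\rank H_{a,b}\le w$. Hence
$\delta(a)=F(a)-\sum_{u\in U}(-1)^{\ip au}$ satisfies $|\delta(a)|\le2\nu$. By
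Parseval's identity,
\[
\sum_v\bigl(g(v)-\one_U(v)\bigr)^2=2^{-m}\sum_a\delta(a)^2\le4\nu^2 .
\]
Each misclassified point contributes at least $1/4$ to the left side, which proves
the first claim. If $\nu\le 2^{r-2}$, flipping the returned positions leaves at most
$2^{2r}$ errors. This is less than half the distance $2^{2r+2}$, so Reed's
algorithm~\cite{Reed} removes them.
\end{proof}

\end{document}
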